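# A Short Proof that Finite Memory Attains the Optimal Age-Distortion Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the discrete-time model of İnan, Inovan and Telatar, in which a sender trades the freshness of its packets against their importance. Their main theorem states that a buffer of an explicit finite size attains the optimal tradeoff, and it limits the age at which a packet of each importance level is sent. We give a short, self-contained proof. It rests on one inequality, preserved by the Bellman operator: keeping the oldest packet is worth at most the positive part of the gain from sending it now. The proof uses no coupling or recurrence argument, and it treats all importance levels and all sufficiently large buffers, including the infinite one, at once.

## I. Introduction

A monitor that receives occasional updates wants them to be recent, but it also wants to hear about the readings that matter. When a routine measurement arrives just after an alarm, these two wishes conflict. A sender that serves both must remember part of the past, and a designer needs to know how large that part is.

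İnan, Inovan and Telatar [1] answered this question for a sender whose turns to speak are set by a scheduler. Suppose that importance ranges from $v_{\min}$ to $v_{\max}>v_{\min}$, that turns are $\mu$ slots apart on average, and that age is priced at $\eta$. Then a buffer of $\lceil (v_{\max}-v_{\min})/(\eta\mu)\rceil$ packets is enough for optimality [1, Theorem 3 and Corollary 1].

In this work, we derive their result from a bound on the value of a single packet. The functions obeying this bound can depend only on the most recent packets, so they form a compact convex set of finite dimension. The Bellman operator of the *untruncated* problem preserves this set, and a fixed point gives an optimal policy together with its buffer size.

## II. Related Work

Age of Information was proposed as a measure of freshness by Kaul et al. [4]; see [5] for a survey. Bastopcu and Ulukus [6] study its tradeoff with a distortion that depends on processing time. The model considered here first appeared in [2] and was developed in [1] and in the thesis [3]. According to a note in the arXiv source of [1], the proof in [2] covers two importance levels, and shows that a truncated state space is invariant under policy iteration.

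The closest earlier proof is that of [1], and we know of no shorter one. It first excludes old packets of least importance by an exchange argument, and deduces that the truncated problem is unichain. It then compares relative values by running two coupled buffers until they meet. The age limits are obtained one level at a time, each with its own coupling rule and list of cases. This is written out for three levels, with an induction suggested for more.

Our general tools are standard. Proving structure by propagating inequalities through a dynamic programming operator is surveyed by Koole [7]. Fixed point approaches to average-cost optimality equations appear, e.g., in [8], and our Lemma 2 is a form of the vanishing discount argument [9]. Our passage from costs to gains is a shift by a potential, as in [10]. From [1] we take the decision problem and the idea of comparing a buffer with its suffixes [1, Properties 1 and 2]. The new ingredient is inequality (6) below, together with its invariance. It sharpens [1, Property 1(ii)], where the effect of a packet is bounded in terms of its importance alone, by also accounting for its age.

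## III. Notation

Strings are written in boldface. The length of $\boldsymbol b$ is $l(\boldsymbol b)$, its entries are $b_1,b_2,\dots$, and $\boldsymbol b_{\ge s}$ is what remains after the first $s-1$ entries are deleted. The empty string is $\delta$, and $\boldsymbol a\Vert\boldsymbol b$ denotes concatenation. The "last $K$ entries" of a string shorter than $K$ are the whole string. We write $\wedge$ for minimum, $\vee$ for maximum, and $x^+:=x\vee0$.

## IV. Problem Definition

We recall the model of [1]. One packet arrives in each slot $t=1,2,\dots$. The importance values $V_t$ are i.i.d., with finite support
$$\mathcal V=\{v_{\min}=v_1<\dots<v_{|\mathcal V|}=v_{\max}\}\subset[0,\infty).$$
The sender speaks at times $T_i=Z_1+\dots+Z_i$. The $Z_i$ are i.i.d. positive integers, independent of the packets, with mean $\mu$ and finite variance. We write $\boldsymbol V^Z$ for the nonempty random string of importance values that arrive between two turns.

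At time $T_i$ the sender transmits one packet, whose timestamp satisfies $S_{i-1}<S_i\le T_i$, where $S_0=T_0=0$. The choice may depend on the entire history $\mathcal G_i$ up to time $T_i$, including private randomness. We call such a rule a policy, and put $W_i:=T_i-S_i$.

With $i(t):=\max\{i:T_i<t\}$, the distortion and the excess age of a policy are
$$D:=E\Big[\limsup_{t\to\infty}\frac1t\Big(\sum_{j=1}^tV_j-\sum_{i=1}^{i(t)}V_{S_i}\Big)\Big],\tag{1}$$
$$\Delta_e:=E\Big[\limsup_{t\to\infty}\frac1t\sum_{\tau=1}^t\big(\tau-S_{i(\tau)}\big)\Big]-\frac{E[Z(Z+1)]}{2\mu}.\tag{2}$$
We fix $\eta>0$ and seek to minimize $D+\eta\Delta_e$. Define
$$K_m:=1\vee\Big\lceil\frac{v_m-v_{\min}}{\eta\mu}\Big\rceil,\qquad K:=K_{|\mathcal V|}.$$
These are the constants of [1]. The maximum with $1$ matters only for $m=1$, where it makes explicit that the freshest packet may always be sent.

## V. The Age-Distortion Tradeoff

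### A. The Markov Decision Problem

Following [1], the state at turn $i$ is the buffer $\boldsymbol B_i:=[V_{S_{i-1}+1},\dots,V_{T_i}]$, and the action is $A_i:=S_i-S_{i-1}$. In state $\boldsymbol b$, the action $s\in\{1,\dots,l(\boldsymbol b)\}$ leads to the state $\boldsymbol b_{\ge s+1}\Vert\boldsymbol V^Z$ and costs
$$g(\boldsymbol b,s):=\frac1\mu\sum_{k<s}b_k+\eta\,(l(\boldsymbol b)-s).$$
The average cost of a policy is $J:=\limsup_n\frac1nE\big[\sum_{i=1}^ng(\boldsymbol B_i,A_i)\big]$, and $J^*(\eta)$ is its infimum over all policies. The Bellman equation is
$$h(\boldsymbol b)+\lambda=\min_{1\le s\le l(\boldsymbol b)}\Big\{g(\boldsymbol b,s)+E\big[h(\boldsymbol b_{\ge s+1}\Vert\boldsymbol V^Z)\big]\Big\}.\tag{3}$$

In the problem with *buffer size* $M$, only the newest $M$ packets are retained, and a packet of importance $v$ is charged $v/\mu$ as soon as it is pushed out. The Bellman equation of this problem is (3) for $l(\boldsymbol b)\le M$, with $h$ extended to longer strings by
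$$h(\boldsymbol b)=b_1/\mu+h(\boldsymbol b_{\ge2}),\qquad l(\boldsymbol b)>M.\tag{4}$$
The untruncated problem is the case $M=\infty$.

### B. An Invariant Set of Value Functions

For a nonempty string $\boldsymbol b$, define the *gain* of its oldest packet as
$$r(\boldsymbol b):=\frac{b_1-v_{\min}}{\mu}-\eta\,(l(\boldsymbol b)-1).\tag{5}$$
This compares sending that packet with sending a fresh packet of least importance. The gain of the $s$-th packet is $r(\boldsymbol b_{\ge s})$. Note that the freshest packet has nonnegative gain, that gains decrease as new packets are appended, and that $r(\boldsymbol b)\le0$ when $l(\boldsymbol b)>K$.

Let $\mathcal F$ be the set of real functions $f$ on finite strings over $\mathcal V$ such that $f(\delta)=0$ and
$$0\le f(\boldsymbol b)-f(\boldsymbol b_{\ge2})\le r(\boldsymbol b)^+\qquad\text{for all }\boldsymbol b\neq\delta.\tag{6}$$
We think of $f$ as the value of the packets left over after a transmission. By (6), each $f\in\mathcal F$ depends only on the last $K$ entries of its argument and takes values in $[0,Kv_{\max}/\mu]$. Hence $\mathcal F$ is a compact convex subset of a finite-dimensional space, and it contains $0$.

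The corresponding value of a nonempty buffer just before a transmission is
$$u_f(\boldsymbol b):=\max_{1\le s\le l(\boldsymbol b)}\big\{r(\boldsymbol b_{\ge s})+f(\boldsymbol b_{\ge s+1})\big\}.\tag{7}$$
The next lemma is the heart of the proof. Its first part says that being obliged to send does no harm.

**Lemma 1.** *Let $f\in\mathcal F$. Then*

*(i) $f(\boldsymbol b)\le u_f(\boldsymbol b)$ whenever $l(\boldsymbol b)\ge1$;*

*(ii) $0\le u_f(\boldsymbol b)-u_f(\boldsymbol b_{\ge2})\le r(\boldsymbol b)^+$ whenever $l(\boldsymbol b)\ge2$.*

*Proof.* (i) Let $s$ be the first index with $r(\boldsymbol b_{\ge s})\ge0$. It exists because the last index qualifies. By (6),
$$f(\boldsymbol b)=f(\boldsymbol b_{\ge s})\le r(\boldsymbol b_{\ge s})+f(\boldsymbol b_{\ge s+1})\le u_f(\boldsymbol b).$$

(ii) Separating $s=1$ in (7) gives $u_f(\boldsymbol b)=\big(r(\boldsymbol b)+f(\boldsymbol b_{\ge2})\big)\vee u_f(\boldsymbol b_{\ge2})$. Now apply (i) to $\boldsymbol b_{\ge2}$. ∎

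In particular, $u_f$ also depends only on the last $K$ entries, and is therefore bounded.

**Lemma 2.** *There exist $f\in\mathcal F$ and $\gamma\in\mathbb R$ such that, for every string $\boldsymbol a$, empty or not,*
$$E\big[u_f(\boldsymbol a\Vert\boldsymbol V^Z)\big]=f(\boldsymbol a)+\gamma.\tag{8}$$

*Proof.* We need a fixed point of the map
$$(\Phi f)(\boldsymbol a):=E[u_f(\boldsymbol a\Vert\boldsymbol V^Z)]-E[u_f(\boldsymbol V^Z)].$$
For $f\in\mathcal F$ and $\boldsymbol a\ne\delta$, Lemma 1(ii) gives
$$0\le(\Phi f)(\boldsymbol a)-(\Phi f)(\boldsymbol a_{\ge2})\le E\big[r(\boldsymbol a\Vert\boldsymbol V^Z)^+\big]\le r(\boldsymbol a)^+.$$
Thus $\Phi$ maps $\mathcal F$ into itself.

On bounded functions vanishing at $\delta$, use the norm $\sup f-\inf f$. Bounds of the form $c\le f-f'\le c'$ survive maxima and expectations, so $\Phi$ is nonexpansive. Hence, for $0<\beta<1$, the map $\beta\Phi$ is a contraction of $\mathcal F$ into itself and has a fixed point $f_\beta$. By compactness, $f_\beta$ has a limit point $f\in\mathcal F$ as $\beta\uparrow1$, and $\Phi f=f$ by continuity. ∎

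### C. The Buffer Size Needed for Optimality

We can now prove [1, Theorem 3], together with its extension to the untruncated problem.

**Theorem 1.** *There exist a deterministic stationary policy $s^*$, a function $h$ and a number $\lambda$ with the following properties.*

*(i) If $b_{s^*(\boldsymbol b)}=v_m$, then $l(\boldsymbol b)-s^*(\boldsymbol b)<K_m$. Moreover, $l(\boldsymbol b)-s^*(\boldsymbol b)$ depends only on the last $K$ entries of $\boldsymbol b$, so $s^*$ can be run with buffer size $K$.*

*(ii) For every buffer size $K\le M\le\infty$, the pair $(\lambda,h)$ solves the Bellman equation, and $s^*$ attains the minimum at every state.*

*(iii) For every such $M$ and every initial buffer, $s^*$ has average cost $\lambda$, and no policy has a smaller one. In particular, $J^*(\eta)=\lambda$.*

*Proof.* Take $f$ and $\gamma$ from Lemma 2, write $u:=u_f$, and let $s^*(\boldsymbol b)$ be the largest maximizer in (7).

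(i) Suppose $s:=s^*(\boldsymbol b)<l(\boldsymbol b)$. The $s$-th term of (7) strictly exceeds all later terms, so Lemma 1(i) gives
$$r(\boldsymbol b_{\ge s})+f(\boldsymbol b_{\ge s+1})>u(\boldsymbol b_{\ge s+1})\ge f(\boldsymbol b_{\ge s+1}).\tag{9}$$
Hence $r(\boldsymbol b_{\ge s})>0$, that is, $l(\boldsymbol b)-s<(v_m-v_{\min})/(\eta\mu)\le K_m$. If $s=l(\boldsymbol b)$, the bound is trivial. Thus $s^*$ is found among the last $K$ terms of (7), and these involve only the last $K$ entries of $\boldsymbol b$.

(ii) Put
$$\sigma(\boldsymbol b):=\frac1\mu\sum_kb_k,\qquad D_0:=E[V]-\frac{v_{\min}}\mu,\qquad h:=\sigma-u,\qquad\lambda:=D_0-\gamma.$$
Since $E[\sigma(\boldsymbol V^Z)]=E[V]$, we have
$$g(\boldsymbol b,s)+E[\sigma(\boldsymbol b_{\ge s+1}\Vert\boldsymbol V^Z)]=\sigma(\boldsymbol b)+D_0-r(\boldsymbol b_{\ge s}).$$
Subtracting (8) with $\boldsymbol a=\boldsymbol b_{\ge s+1}$ gives
$$g(\boldsymbol b,s)+E[h(\boldsymbol b_{\ge s+1}\Vert\boldsymbol V^Z)]=\sigma(\boldsymbol b)+\lambda-\big\{r(\boldsymbol b_{\ge s})+f(\boldsymbol b_{\ge s+1})\big\}.$$
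The minimum over $s$ is $h(\boldsymbol b)+\lambda$, and it is attained exactly at the maximizers in (7). This is (3). Equation (4) holds because $u(\boldsymbol b)=u(\boldsymbol b_{\ge2})$ when $l(\boldsymbol b)>K$.

(iii) Sum the Bellman equation along the trajectory of any policy. The expected cost of the first $n$ steps is then at least
$$n\lambda+E[h(\boldsymbol B_1)]-E[h(\boldsymbol B_{n+1})],$$
with equality for $s^*$. For finite $M$ there are finitely many states, so the claim follows on dividing by $n$.

For $M=\infty$, we have $E|h(\boldsymbol B_{n+1})|\le C(1+E[W_n])$ for a constant $C$. Under $s^*$ we have $W_n<K$, and so $J=\lambda$. Under any policy with $J<\infty$, the sequence $E[W_n]$ has a bounded subsequence, because step $n$ costs at least $\eta W_n$. Dividing by $n$ along this subsequence gives $J\ge\lambda$. ∎

**Remark 1.** For an arbitrary maximizer $s<l(\boldsymbol b)$, (9) holds with $\ge$ in place of $>$. So *every* action attaining the minimum in (3) obeys the age limit in (i), unless the age of its packet is exactly $(v_m-v_{\min})/(\eta\mu)$. Such ties can occur, and both here and in the proof in [1] they are broken in favor of a fresher packet.

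**Remark 2.** The limits $K_m$ are exact. For $m\ge2$, let $\boldsymbol b=[v_m,v_{\min},\dots,v_{\min}]$ have length $K_m$. By (6), $f$ vanishes on strings made of $v_{\min}$, and only the first packet of $\boldsymbol b$ has positive gain. Hence $s=1$ is the only maximizer in (7).

For completeness, we also derive the consequences collected in [1, Corollary 1]. The lower bound below holds without the condition $\sup_iE[W_i^2]<\infty$ imposed there.

**Corollary 1.**

*(i) Every policy satisfies $D+\eta\Delta_e\ge J^*(\eta)$, and $s^*$ achieves equality.*

*(ii) For $x\ge0$, the boundary $D^*(x):=\inf\{D:\Delta_e\le x\}$ of the achievable region equals $\sup_{\eta>0}\{J^*(\eta)-\eta x\}$.*

*(iii) Policy iteration as in [1, Algorithm 1], run with any finite buffer size $M\ge K$, returns $J^*(\eta)$ and, up to an additive constant, the function $h$ of Theorem 1.*

*Proof.* See Appendices A and B. ∎

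## VI. Discussion

The buffer size has a direct interpretation: $K_m$ is the first positive age at which a packet of importance $v_m$ is no better than a fresh packet of least importance. This comparison alone does not prove the theorem, since sending the fresh packet discards everything before it. Lemma 1(i) removes the obstacle. The sender can instead transmit the oldest packet of nonnegative gain, which discards only worthless packets and collects at least what keeping that packet would have been worth.

The argument identifies the packets that need never be sent. Choosing among the others still requires computing $f$, for which the algorithms of [1] can be used.

## References

[1] Y. İnan, R. Inovan, and E. Telatar, "Optimal policies for age and distortion in a discrete-time model," arXiv:2210.12086, 2022.

[2] Y. İnan, R. Inovan, and E. Telatar, "Optimal policies for age and distortion in a discrete-time model," in *Proc. IEEE Information Theory Workshop*, 2021.

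[3] Y. İnan, "Time vs. truth: Age-distortion tradeoffs and strategies for distributed inference," Ph.D. thesis no. 9868, EPFL, 2023.

[4] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" in *Proc. IEEE INFOCOM*, 2012, pp. 2731–2735.

[5] R. D. Yates, Y. Sun, D. R. Brown III, S. K. Kaul, E. Modiano, and S. Ulukus, "Age of information: An introduction and survey," *IEEE J. Sel. Areas Commun.*, vol. 39, no. 5, 2021.

[6] M. Bastopcu and S. Ulukus, "Age of information for updates with distortion," in *Proc. IEEE Information Theory Workshop*, 2019.

[7] G. Koole, "Monotonicity in Markov reward and decision chains: Theory and applications," *Foundations and Trends in Stochastic Systems*, vol. 1, no. 1, pp. 1–76, 2006.

[8] A. Federgruen, P. J. Schweitzer, and H. C. Tijms, "Denumerable undiscounted semi-Markov decision processes with unbounded rewards," *Math. Oper. Res.*, vol. 8, no. 2, 1983.

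[9] M. L. Puterman, *Markov Decision Processes: Discrete Stochastic Dynamic Programming*. Wiley, 1994.

[10] A. Y. Ng, D. Harada, and S. Russell, "Policy invariance under reward transformations: Theory and application to reward shaping," in *Proc. ICML*, 1999.

[11] D. Williams, *Probability with Martingales*. Cambridge University Press, 1991.

## Appendix

### A. Proof of Corollary 1(i) and (ii)

Write $\langle x_i\rangle:=\limsup_n\frac1n\sum_{i=1}^nx_i$. We use the strong law for martingales [11, Chapter 12]: the averages of a martingale difference sequence with bounded second moments tend to zero almost surely.

(i) The ages over the slots in $(T_i,T_{i+1}]$ add up to $W_iZ_{i+1}+Z_{i+1}(Z_{i+1}+1)/2$. Since $T_n/n\to\mu$ almost surely, (1), (2) and the law of large numbers give
$$D=E\big[\langle E[V]-V_{S_i}/\mu\rangle\big],\qquad\Delta_e=\tfrac1\mu E\big[\langle W_iZ_{i+1}\rangle\big]\ge E\big[\langle W_i\wedge K\rangle\big].$$
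The last step applies the martingale strong law to $(W_i\wedge K)(Z_{i+1}-\mu)$.

Let $R_i:=(V_{S_i}-v_{\min})/\mu-\eta W_i$ be the gain at turn $i$. The quantity $(V_{S_i}-v_{\min})/\mu-\eta(W_i\wedge K)$ equals $R_i$ if $W_i\le K$, and is nonpositive otherwise. So it is at most $R_i^+$, and subadditivity of the limit superior yields
$$D+\eta\Delta_e\ge E\big[\langle D_0-R_i^+\rangle\big].\tag{10}$$
Under $s^*$ we have $W_i<K$ and $R_i\ge0$. Also, $V_{S_i}$ and $W_i$ are then functions of a finite Markov chain, namely the last $K$ entries of $\boldsymbol B_i$, so their averages converge almost surely. Therefore (10) is an equality for $s^*$.

Let $\boldsymbol L_i$ be the string left after turn $i$, with $\boldsymbol L_0=\delta$. We claim that
$$R_i^++f(\boldsymbol L_i)\le u(\boldsymbol B_i),\tag{11}$$
with equality for $s^*$. If $R_i\ge0$, this follows from (7). Otherwise $\boldsymbol L_i$ is a nonempty suffix of $\boldsymbol B_i$, and Lemma 1 gives $f(\boldsymbol L_i)\le u(\boldsymbol L_i)\le u(\boldsymbol B_i)$.

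By (8), the variables $u(\boldsymbol B_i)-f(\boldsymbol L_{i-1})-\gamma$ are bounded martingale differences with respect to $(\mathcal G_i)$. When we average (11), the terms in $f$ telescope. We obtain $\langle R_i^+\rangle\le\gamma$ almost surely, and under $s^*$ the averages converge to $\gamma$. So the right side of (10) is at least $D_0-\gamma=J^*(\eta)$, with equality for $s^*$.

(ii) The function $D^*$ is finite and nonincreasing. It is convex because the sender may choose between two policies by an initial coin toss. By (i),
$$J^*(\eta)=\min_{y\ge0}\{D^*(y)+\eta y\},$$
so the supremum in the statement is at most $D^*(x)$.

For $x>0$, let $-\eta_0\le0$ be a subgradient of $D^*$ at $x$. Then $J^*(\eta)\ge D^*(x)+\eta_0x$ for all $\eta>\eta_0$, and letting $\eta\downarrow\eta_0$ gives the reverse inequality. For $x=0$, take $\eta$ so large that $K=1$. Then $s^*$ has $\Delta_e=0$, so $J^*(\eta)\ge D^*(0)$. ∎

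### B. Proof of Corollary 1(iii)

Algorithm 1 of [1] is ordinary policy iteration, with the restriction that a packet of importance $v_{\min}$ is sent only if it is the freshest. Since $K_1=1$, the policy $s^*$ meets this restriction, and $(\lambda,h)$ also solves the restricted Bellman equation.

With positive probability, all packets arriving during $M$ consecutive interspeaking intervals have importance $v_{\min}$, and any restricted policy then empties the buffer. So a fixed state $\boldsymbol b^\circ$ that can follow an empty buffer is reachable from every state under every such policy. Thus every restricted stationary policy has a single recurrent class. For finite problems with this property, policy iteration (keeping the current action in ties) stops at a solution $(\lambda',h')$ of the Bellman equation and a minimizing policy $s'$, and $\lambda'$ is the optimal average cost [9, Section 8.6]. Hence $\lambda'=J^*(\eta)$.

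Let $d:=h'-h$, and let $P^*$ and $P'$ be the transition matrices of $s^*$ and $s'$. Subtracting the two Bellman equations gives $P'd\le d\le P^*d$. The set on which $d$ is largest is therefore closed under $P^*$, and the set on which it is smallest is closed under $P'$. Both sets contain $\boldsymbol b^\circ$, so $d$ is constant. ∎
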